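\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
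\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[$2$-groups with prescribed regular orbits]{Linear $2$-group actions with prescribed regular orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20D15; Secondary 20C20, 20B35}
\keywords{Regular orbit, Sylow $2$-subgroup, Fermat prime, principal minor, uncertainty principle}

\begin{abstract}
Let $q$ be a Fermat prime, let $V$ be an $\F_q$-space whose dimension is a power of $2$, and let $P$ be a Sylow $2$-subgroup of $\GL(V)$. Keller and Riedl proved that some largest orbit of $P$ on $V$ is the only regular orbit of an irreducible subgroup, and they asked about the remaining largest orbits. We prove that, in all these dimensions, every nonempty set of largest orbits is the set of all regular orbits of an irreducible subgroup of $P$. We then pass to smaller orbits, and decide exactly which orbits with a balanced pattern of zero coordinates are the only regular orbit of an irreducible subgroup. Finally, we show that a $p$-group which has a regular orbit on a finite module $V$ of characteristic different from $p$ has at least $|V|^{1/2}$ vectors in regular orbits. Together these results locate the smallest order of an irreducible $2$-group with a single regular orbit, up to a factor of about $\sqrt2$ per coordinate.
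\end{abstract}

\maketitle

\section{Introduction}

Inductive arguments about regular orbits of imprimitive linear groups usually require more than one regular orbit on a block, which makes the groups with a single regular orbit a natural boundary case. Keller and Riedl investigated this case for $p$-groups, for odd $p$ in \cite{KR1} and for $p=2$ in \cite{KR2}. They showed that if a nontrivial $2$-group has exactly one regular orbit on a finite faithful irreducible module, then the characteristic is a Fermat prime $q$ and the dimension over $\F_q$ is a power of $2$. The order of such a group cannot exceed the largest orbit size of a Sylow $2$-subgroup of the general linear group. The main theorem of \cite{KR2} says that this bound is attained in every such dimension.

We adopt their notation. Let $q$ be a Fermat prime and $m\ge1$; we leave aside the trivial case $(q,m)=(3,1)$. Put $\K=\F_q$ and $k=m-1$ if $q\ge5$, and put $\K=\F_9$ and $k=m-2$ if $q=3$. Write
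\[|\K|=2^n+1,\qquad d=2^k,\qquad V_m=\K^d,\]
so that $n\ge2$ and $\dim_{\F_q}V_m=2^{m-1}$. The number $k$ is the \emph{level}. Let $P_m$ be the Sylow $2$-subgroup of $\GL_{2^{m-1}}(q)$ described in Section~\ref{sec:prelim}, and let $2^{x_m}$ be its largest orbit size on $V_m$. Coordinates are always taken over $\K$, and irreducibility is always meant over $\F_q$.

By \cite[Theorem~B]{KR2}, there are two largest orbits if $k=n$, three largest orbits $\cO^-$, $\cO^0$, $\cO^+$ if $k\ge n+2$, and one otherwise. For $k\ge n+3$, the irreducible groups of \cite[Theorem~C]{KR2} have $\cO^0$ as their only regular orbit. Irreducible groups are also given there for $\cO^-$ and $\cO^+$ at level $n+2$, and for $\cO^-$ at level $n+3$ \cite[Theorem~E]{KR2}. Our main result removes all restrictions on the orbit and on the level, and it allows several orbits to be prescribed at once.

\begin{mainthm}\label{thmA}
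Let $\cS$ be any nonempty set of largest orbits of $P_m$ on $V_m$. Then $P_m$ has an irreducible subgroup of order $2^{x_m}$ whose regular orbits on $V_m$ are exactly the members of $\cS$. In particular, every largest orbit of $P_m$ is the unique regular orbit of an irreducible subgroup.
\end{mainthm}

This answers Questions~9.1 and~9.2 of \cite{KR2} affirmatively. It also shows that the answer to Question~9.3, understood up to conjugacy in $P_m$, is negative at every level $k\ge n+3$ (Remark~\ref{rem:TR}). For $p=3$, the analogue of the last assertion of Theorem~\ref{thmA} for $m\ge3$ is part of \cite[Theorem~C]{KR1}.

The phenomenon is not confined to the largest orbits. Number the coordinates $0,\dots,d-1$ as in Section~\ref{sec:prelim}. For $0\le z\le d$ let $\cB_{k,z}$ be the $P_m$-orbit of a vector that vanishes precisely in the coordinates $0,\dots,z-1$. We call these orbits \emph{balanced}, because their zeros are spread as evenly as possible over the binary tree on which $P_m$ acts.

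\begin{mainthm}\label{thmB}
\begin{enumerate}[(a)]
\item Let $k\ge2$. Then $\cB_{k,z}$ is the unique regular orbit of an irreducible subgroup of $P_m$ if and only if $z<d/2$.
\item Let $k\ge1$, and let $G\le P_m$ have exactly one regular orbit $\cR$. Then the vectors in $\cR$ have at most $d/2$ zero coordinates. If $\cR$ is an orbit of $P_m$, then $|G|\ge2^{(n+1)d/2}$. Both bounds are attained by a direct product of $d/2$ dihedral groups.
\end{enumerate}
\end{mainthm}

A regular orbit of $G$ need not be a whole orbit of $P_m$. The following lower bound requires no such assumption, and it holds for all primes.

\begin{mainthm}\label{thmC}
Let $G\ne1$ be a finite $p$-group and let $V$ be a finite $G$-module over a field of characteristic different from $p$. If $G$ has exactly $r\ge1$ regular orbits on $V$, then $r\,|G|>|V|^{1/2}$.
\end{mainthm}

Question~9.5 of \cite{KR2} asks for the examples below the maximal order. We do not classify them, but we obtain the following information on their orders. For comparison, $nd\le x_m<(n+3\cdot2^{-n-2})d$.

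\begin{mainthm}\label{thmD}
Let $k\ge1$.
\begin{enumerate}[(a)]
\item For every real number $e$ with $(n+1)d/2\le e\le nd$ there is an irreducible $T\le P_m$ with exactly one regular orbit and $e\le\log_2|T|\le e+n+k-2$.
\item If $2^{y_m}$ is the smallest order of an irreducible subgroup of $P_m$ with exactly one regular orbit, then
\[\frac{nd}2<y_m\le\frac{(n+1)d}2+n+k-2.\]
\end{enumerate}
\end{mainthm}

We have not been able to close the gap in (b); see Section~\ref{sec:open}.

\medskip
\noindent\textit{Methods.} As in \cite[Section~5]{KR2}, we cut the coordinates into blocks of size $2^n$ and use monomial matrices that rotate each block. In \cite{KR2} the rotation of a block is determined by the product of the nonzero entries in that same block. We let it depend linearly on these products in all blocks, through a matrix $\theta$. Regularity then becomes the oddness of a principal minor of $\theta$, and Theorem~\ref{thmA} reduces to a short calculation over $\F_2$. Invertibility conditions for block circulant matrices were used earlier, for odd $p$, to prove the nonexistence result \cite[Theorem~E]{KR1}, and balanced sets also occur in \cite{KR1}. Theorem~\ref{thmB}(a) rests on fibre products, as does \cite[Theorem~C]{KR2}; ours carry two orbits of possibly different sizes from one level to the next. The parity argument for Theorem~\ref{thmB}(b) is the one known from null designs \cite{FP}. Theorem~\ref{thmC} is an application of the uncertainty principle \cite{DS} in characteristic $p$, in the form given by Goldstein, Guralnick and Isaacs \cite{GGI}. No computer calculations are needed.

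\medskip
\noindent\textit{Organisation.} In Section~\ref{sec:prelim} we fix notation and state what we use from \cite{KR2}. Section~\ref{sec:A} contains the proof of Theorem~\ref{thmA}, Section~\ref{sec:B} that of Theorem~\ref{thmB}, and Section~\ref{sec:CD} those of Theorems~\ref{thmC} and~\ref{thmD}. We end with some questions in Section~\ref{sec:open}.

\section{Notation and preliminaries}\label{sec:prelim}

Actions are written on the right. For a linear group $G$ we denote by $C_G(v)$ the stabiliser of a vector $v$, and by $\Reg(G)$ the set of all $v$ with $C_G(v)=1$. If $N\le G$, then $\Reg(G)\subseteq\Reg(N)$.

\subsection{Trees and monomial groups}
Let $\Omega_k=\{0,\dots,2^k-1\}$. We view $\Omega_{k+1}$ as the union of two copies of $\Omega_k$, its \emph{halves}, by means of $y\mapsto2y$ and $y\mapsto2y+1$. The subset of $\Omega_{k+1}$ meeting the halves in $Y$ and $Y'$ is written $(Y,Y')$, and $\tau$ denotes the involution exchanging $2y$ and $2y+1$ for all $y$. Let $W_0=1$ and $W_{k+1}=W_k\wr\langle\tau\rangle$. Equivalently, $W_k$ consists of the permutations of $\Omega_k$ that preserve congruence modulo $2^i$ for all $i\le k$. In particular it contains the cycle $g_k\colon y\mapsto y+1\bmod2^k$.

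Let $A=\K^\times=\langle\zeta\rangle$, and let $P(n,k)=A\wr W_k$ act monomially on $V_m=\K^{\Omega_k}$. If $q\ge5$, then $P_m=P(n,k)$. If $q=3$, then $P_m=\GaL_1(9)\wr W_k$, which contains $P(3,k)$. All the groups we construct lie in $P(n,k)$.

We use two decompositions of this group. First, $P(n,k+1)=P(n,k)\wr\langle\tau\rangle$ acts on pairs $(u_1,u_2)$ of vectors in $\K^{\Omega_k}$, and we write its elements as $(h_1,h_2)\tau^\varepsilon$ with $\varepsilon\in\F_2$. Secondly, if $k=n+j$, then $P(n,k)=P(n,n)\wr W_j$. Here the factor with index $\beta\in\Omega_j$ acts on the coordinates in the \emph{block} $\{\beta+2^j\ell:\ell\in\Omega_n\}$, which we identify with $\Omega_n$ through $\ell$.

The set of coordinates in which a vector $v$ vanishes is denoted by $Z(v)$. For $Y\subseteq\Omega_k$ let $v_Y$ be the vector with entries $0$ on $Y$ and $1$ elsewhere.

\subsection{The largest orbits}
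Following \cite[Definition~4.1]{KR2}, put $Y_2^-=\{0\}$, $Y_2^0=\{0,1\}$, $Y_2^+=\{3,0,1\}$ and
\begin{equation}\label{eq:Y}
Y_{j+1}^-=(Y_j^-,Y_j^0),\qquad Y_{j+1}^0=(Y_j^-,Y_j^+),\qquad Y_{j+1}^+=(Y_j^0,Y_j^+).
\end{equation}
Reading $\delta\in\{-,0,+\}$ as $-1,0,1$, we have $|Y_j^\delta|=2^{j-1}+\delta$. Note that $Y_j^\delta\subseteq\Omega_j\subseteq\Omega_k$ for $k\ge j$.

\begin{proposition}[{\cite[Lemmas~2.3 and~2.4, Theorem~4.5]{KR2}}]\label{prop:KR}
\leavevmode
\begin{enumerate}[(a)]
\item The groups $P_m$ and $P(n,k)$ have the same orbits on $V_m$. The orbit of $v$ consists of all vectors whose zero set is $W_k$-conjugate to $Z(v)$.
\item The largest orbits are $\cB_{k,0}$ for $k<n$; $\cB_{k,0}$ and $\cB_{k,1}$ for $k=n$; and $\cB_{k,1}$ for $k=n+1$.
\item Let $k=n+j$ with $j\ge2$. Then $x_m=nd+3\cdot2^{j-2}-1$, and the largest orbits are the three orbits $\cO^\delta$ of the vectors $v_{Y_j^\delta}$.
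\end{enumerate}
\end{proposition}

\subsection{Irreducibility}
We need one standard criterion; compare \cite[Lemma~2.6]{KR2}.

\begin{lemma}\label{lem:irr}
Let $V=U_1\oplus\dots\oplus U_s$ be an $\F_qG$-module whose summands are permuted transitively by $G$, and let $G_0$ be the kernel of this permutation action. Suppose that each $U_i$ is irreducible for $G_0$, and that for any $i\ne i'$ some element of $G_0$ is trivial on exactly one of $U_i$ and $U_{i'}$. Then $V$ is irreducible.
\end{lemma}

\begin{proof}
The $U_i$ are pairwise non-isomorphic irreducible $G_0$-modules. So a nonzero $G$-submodule contains one of them, and by transitivity it contains all of them.
\end{proof}

\section{Principal minors: proof of Theorem~\ref{thmA}}\label{sec:A}

\subsection{The groups attached to a matrix}
Let $k=n+j$ with $j\ge0$, let $\Lambda=\Z/2^n\Z$, and let $K=A\wr\langle g_n\rangle\le P(n,n)$. For $x=hg_n^i\in K$ with $h$ diagonal, define $\alpha(x),\rho(x)\in\Lambda$ by
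\[\det h=\zeta^{\alpha(x)},\qquad\rho(x)=i.\]
Then $(\alpha,\rho)\colon K\to\Lambda\times\Lambda$ is a surjective homomorphism. Its kernel $M$ consists of the diagonal matrices of determinant $1$. Applying $\alpha$ and $\rho$ in every block, we attach to each $x\in K^{\Omega_j}$ two row vectors $\alpha(x),\rho(x)\in\Lambda^{\Omega_j}$.

Let $R\le W_j$, and let $\theta$ be an integer matrix with rows and columns indexed by $\Omega_j$. Suppose that $\theta$ is \emph{$R$-invariant}, that is, $\theta_{\beta^r,\gamma^r}=\theta_{\beta,\gamma}$ for all $r\in R$. Then $R$ normalises the subgroups
\[L=\{x\in K^{\Omega_j}:\rho(x)=\alpha(x)\theta\},\qquad L^*=\{x\in K^{\Omega_j}:\alpha(x)=\rho(x)\theta\},\]
and we obtain two subgroups of $P(n,k)$:
\[T(R,\theta)=L\rtimes R,\qquad T^*(R,\theta)=L^*\rtimes R.\]
For $Y\subseteq\Omega_j$ let $\overline Y=\Omega_j\setminus Y$, and let $\theta[Y]$ be the principal submatrix of $\theta$ on $Y$. The empty matrix has determinant $1$.

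\begin{proposition}\label{prop:minor}
Let $T=T(R,\theta)$ and $T^*=T^*(R,\theta)$, and let $Y\subseteq\Omega_j$.
\begin{enumerate}[(a)]
\item $|T|=|T^*|=2^{nd}|R|$.
\item $v_Y\in\Reg(T)$ if and only if $\Stab_R(Y)=1$ and $\det\theta[Y]$ is odd.
\item $v_Y\in\Reg(T^*)$ if and only if $\Stab_R(Y)=1$ and $\det\theta[\overline Y]$ is odd.
\item If $R$ is transitive and $\theta$ has an odd entry, then $T$ and $T^*$ are irreducible.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Each of $L$ and $L^*$ is the full preimage of the graph of an endomorphism of $\Lambda^{\Omega_j}$. So it has order $(|M|\,|\Lambda|)^{2^j}=(2^{n2^n})^{2^j}=2^{nd}$.

(b) The component of $v_Y$ in the block $\beta$ is $(0,1,\dots,1)$ if $\beta\in Y$, and $(1,\dots,1)$ otherwise. Hence $\Stab_R(Y)$ fixes $v_Y$, and an element $xr$ with $x\in K^{\Omega_j}$ and $r\in R$ can fix $v_Y$ only if $r\in\Stab_R(Y)$. We may therefore assume that $\Stab_R(Y)=1$, and then $C_T(v_Y)=C_L(v_Y)$.

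The stabiliser of $(0,1,\dots,1)$ in $K$ is $\{\diag(a,1,\dots,1):a\in A\}$, and that of $(1,\dots,1)$ is $\langle g_n\rangle$. These are mapped isomorphically by $(\alpha,\rho)$ onto $\Lambda\times0$ and $0\times\Lambda$. Thus the stabiliser of $v_Y$ in $K^{\Omega_j}$ is mapped isomorphically onto the group of pairs $(a,b)$ with $a$ supported on $Y$ and $b$ supported on $\overline Y$. Such a pair comes from $L$ precisely when $b=a\theta$. Consequently
\[C_L(v_Y)\cong\{a\in\Lambda^Y:a\,\theta[Y]=0\}.\]
Since $\Lambda$ is finite, this group is trivial if and only if $\theta[Y]$ is invertible over $\Lambda$, that is, if and only if its determinant is odd.

(c) The argument is the same, with the condition $a=b\theta$ in place of $b=a\theta$.

(d) The group $\rho(L)$ is the row space of $\theta$ over $\Lambda$, and $\rho(L^*)=\Lambda^{\Omega_j}$. So each of $L$ and $L^*$ has an element that induces an odd power of $g_n$ on some block. As $R$ is transitive, $T$ and $T^*$ are transitive on the coordinate lines. Given coordinates $\omega\ne\omega'$, the block of $\omega$ has at least four points, and so contains some $\omega''\notin\{\omega,\omega'\}$. The diagonal matrix with entries $\zeta$ at $\omega$, $\zeta^{-1}$ at $\omega''$ and $1$ elsewhere lies in $M^{\Omega_j}\le L\cap L^*$. It acts irreducibly over $\F_q$ on the line at $\omega$, and trivially on the line at $\omega'$. Now Lemma~\ref{lem:irr} applies.
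\end{proof}

\subsection{Prescribing three minors}
We keep the permutation group fixed and vary only the matrix. Let
\[R_2=\langle g_2\rangle,\qquad R_{j+1}=R_j\wr\langle\tau\rangle.\]
Then $R_j$ is a transitive subgroup of $W_j$ of order $2^{3\cdot2^{j-2}-1}$, and
\begin{equation}\label{eq:stab}
\Stab_{R_j}(Y_j^\delta)=1\qquad\text{for all }\delta\in\{-,0,+\}.
\end{equation}
For $j=2$ this holds because $Y_2^\delta$ consists of one, two or three cyclically consecutive points. The general case follows by induction, since each set in \eqref{eq:Y} meets the two halves in sets of different sizes.

In the rest of this subsection matrices are over $\F_2$. We write $I$ for an identity matrix, $J$ for an all-one matrix of the appropriate shape, and $\sigma(B)$ for the sum of the entries of $B^{-1}$. If $B$ and $B'$ are invertible and $c\in\F_2$, then
\begin{equation}\label{eq:det}
\det(B+cJ)=1+c\,\sigma(B),\qquad
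\det\begin{pmatrix}B&J\\J&B'\end{pmatrix}=1+\sigma(B)\sigma(B').
\end{equation}
The first identity is the determinant formula for a perturbation of rank one. The second follows from it, as the Schur complement of $B$ is $B'+JB^{-1}J=B'+\sigma(B)J$.

A \emph{standard triple} in $\Omega_j$ is one of the two triples $(Y_j^-,Y_j^0,Y_j^+)$ and $(\overline{Y_j^-},\overline{Y_j^0},\overline{Y_j^+})$. The complements also satisfy the recursion \eqref{eq:Y}. Let $\pi$ be the permutation matrix of $g_2$, which has its nonzero entries in the positions $(\beta,\beta+1\bmod4)$.

\begin{lemma}\label{lem:sigma}
Let $j\ge2$ and let $w=(w_-,w_0,w_+)$ be one of $(1,0,1)$, $(1,1,0)$ and $(0,1,1)$. Then there are an $R_j$-invariant matrix $\eta$ and a standard triple $(X^-,X^0,X^+)$ in $\Omega_j$ such that $\eta[X^\delta]$ is invertible and $\sigma(\eta[X^\delta])=w_\delta$ for every $\delta$.
\end{lemma}

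\begin{proof}
Let $j=2$. The members of the two standard triples are sets of cyclically consecutive points, of sizes $1,2,3$ and $3,2,1$, respectively. The matrix $\eta=I$ gives $(1,0,1)$. Now take $\eta=I+\pi$. On $\ell\le3$ consecutive points, listed in cyclic order, its principal submatrix has ones on the diagonal and the superdiagonal, and zeros elsewhere. The inverse has ones in all positions on and above the diagonal, so its entries add up to $\ell(\ell+1)/2$. Modulo $2$ this is $1,1,0$ for $\ell=1,2,3$. Hence the two standard triples give $(1,1,0)$ and $(0,1,1)$.

Suppose that $\eta$ and a standard triple in $\Omega_j$ give $w$. The block diagonal matrix with a copy of $\eta$ on each half of $\Omega_{j+1}$ is $R_{j+1}$-invariant. By \eqref{eq:Y} it gives
\[(w_-+w_0,\;w_-+w_+,\;w_0+w_+)=(w_+,w_0,w_-),\]
where we used $w_-+w_0+w_+=0$. Reversal permutes our three vectors, and the induction is complete.
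\end{proof}

\begin{lemma}\label{lem:pattern}
Let $j\ge2$ and $\emptyset\ne S\subseteq\{-,0,+\}$. Then there are an $R_j$-invariant matrix $\theta$ and a standard triple $(X^-,X^0,X^+)$ in $\Omega_j$ such that $\det\theta[X^\delta]=1$ if and only if $\delta\in S$.
\end{lemma}

\begin{proof}
If $|S|=3$, take $\theta=I$.

If $|S|=1$, apply Lemma~\ref{lem:sigma} to the vector $w$ whose zero entry is indexed by the element of $S$, and take $\theta=\eta+J$. By \eqref{eq:det}, $\det\theta[X^\delta]=1+w_\delta$.

Let $|S|=2$ and $j\ge3$. Apply Lemma~\ref{lem:sigma} in $\Omega_{j-1}$, and take
\[\theta=\begin{pmatrix}\eta&J\\J&\eta\end{pmatrix}\]
with respect to the halves of $\Omega_j$. This matrix is $R_j$-invariant. By \eqref{eq:Y} and \eqref{eq:det} the three minors are $1+w_-w_0$, $1+w_-w_+$ and $1+w_0w_+$. Exactly one of them is zero, and the choice of $w$ lets us decide which.

Finally, let $|S|=2$ and $j=2$. On $1$, $2$ and $3$ consecutive points the principal minors of $I+\pi+\pi^3$ are $1,0,1$, and those of $I+\pi^2$ are $1,1,0$. Using the latter matrix with the triple of complements gives $0,1,1$.
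\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
Let $k=n+j$ with $j\ge2$, and write $\cS=\{\cO^\delta:\delta\in S\}$. Choose $\theta$ by Lemma~\ref{lem:pattern} and regard it as an integer matrix with entries $0$ and $1$. It is nonzero, since $S$ and the sets $X^\delta$ are nonempty. Let $T=T(R_j,\theta)$ if the standard triple is $(Y_j^-,Y_j^0,Y_j^+)$, and let $T=T^*(R_j,\theta)$ otherwise. By Propositions~\ref{prop:minor} and~\ref{prop:KR}(c), $T$ is irreducible of order $2^{x_m}$. Any regular orbit of $T$ has $2^{x_m}$ elements, so it fills the $P_m$-orbit containing it and is one of the $\cO^\delta$. By \eqref{eq:stab} and Proposition~\ref{prop:minor}(b),(c), the orbit $\cO^\delta$ is regular for $T$ exactly when $\delta\in S$.

Now let $k\le n+1$. If $|\cS|=2$, then $k=n$, and we apply Proposition~\ref{prop:minor} with $j=0$, $R=1$ and $\theta=(1)$. The resulting irreducible group has order $2^{nd}=|\cB_{n,0}|=2^{x_m}$ and is regular on both largest orbits. If $|\cS|=1$, then by Proposition~\ref{prop:KR}(b) its member is $\cB_{k,0}$, or else it is $\cB_{k,1}$ and $k\ge2$. Both cases are covered by Proposition~\ref{prop:balanced} below, whose proof does not use the present section. \qed

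\begin{remark}\label{rem:TR}
The group called $T(R)$ in \cite{KR2} is $T(R,I)$. By induction on $j$, the set $\overline{Y_j^\delta}$ is $W_j$-conjugate to $Y_j^{-\delta}$. A set and its complement have the same stabiliser. So Proposition~\ref{prop:minor}(b) shows that a group $T(R)$ of order $2^{x_m}$ is regular on both of $\cO^-$ and $\cO^+$ or on neither. Hence the groups of Theorem~\ref{thmA} for $\cS=\{\cO^-\}$ and $\cS=\{\cO^+\}$ are never $P_m$-conjugate to a group $T(R)$. At level $n+3$ the same applies to the group for $\cO^-$ in \cite[Theorem~E(b)]{KR2}.
\end{remark}

\section{Balanced orbits: proof of Theorem~\ref{thmB}}\label{sec:B}

For distinct orbits $\cO$ and $\cO'$ of $P(n,k)$ put $\cO*\cO'=(\cO\times\cO')\cup(\cO'\times\cO)$. Both $\cO\times\cO$ and $\cO*\cO'$ are orbits of $P(n,k+1)$. Splitting an initial segment of $\Omega_{k+1}$ into its even and its odd members, we see that
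\begin{equation}\label{eq:B}
\cB_{k+1,2z}=\cB_{k,z}\times\cB_{k,z},\qquad\cB_{k+1,2z+1}=\cB_{k,z}*\cB_{k,z+1}.
\end{equation}

\subsection{Coupling two orbits}

\begin{definition}\label{def:coupling}
Let $\cO\ne\cO'$ be orbits of $P(n,k)$, and let $Q$ and $Q'$ be nontrivial abelian groups. A \emph{coupling} of $(\cO,\cO')$ of \emph{type} $(Q,Q')$ is an irreducible subgroup $G\le P(n,k)$ together with a surjective homomorphism $(\varphi,\varphi')\colon G\to Q\times Q'$, with kernel $N\ne1$, such that
\begin{enumerate}[(i)]
\item $G$ is transitive on $\cO$ and on $\cO'$;
\item $C_G(u)$ is mapped isomorphically onto $Q\times1$ if $u\in\cO$, and onto $1\times Q'$ if $u\in\cO'$;
\item $C_N(u)\ne1$ for every vector $u\notin\cO\cup\cO'$.
\end{enumerate}
\end{definition}

The definition is symmetric under exchanging the primed and unprimed objects. Given (i), it suffices to check (ii) for one vector of each orbit, since $Q\times Q'$ is abelian. For every coupling we have
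\begin{equation}\label{eq:size}
|G|=|\cO|\,|Q|=|\cO'|\,|Q'|.
\end{equation}

Call an orbit $\cO$ of $P(n,k)$ \emph{good} if it is the unique regular orbit of an irreducible subgroup $T\le P(n,k)$ that has a subgroup $T_1$ of index $2$ with $\Reg(T_1)=\cO$.

\begin{lemma}\label{lem:couple}
Suppose that $(\cO,\cO')$ has a coupling of type $(Q,Q')$. Then
\begin{enumerate}[(a)]
\item $(\cO\times\cO,\cO*\cO')$ has a coupling of type $(Q\times\langle\tau\rangle,Q')$;
\item $(\cO*\cO',\cO'\times\cO')$ has a coupling of type $(Q,Q'\times\langle\tau\rangle)$;
\item $\cO*\cO'$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
With the notation of Definition~\ref{def:coupling}, let
\[\tilde G=\{(h_1,h_2)\tau^\varepsilon\in G\wr\langle\tau\rangle:\varphi(h_1)=\varphi(h_2)\},\]
a group of order $2|G|^2/|Q|$. Put $\tilde Q=Q\times\langle\tau\rangle$ and define
\[\Phi\colon\tilde G\to\tilde Q\times Q',\qquad(h_1,h_2)\tau^\varepsilon\mapsto\bigl((\varphi(h_1),\tau^\varepsilon),\ \varphi'(h_1)\varphi'(h_2)\bigr).\]
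Neither $\varphi(h_1)$ nor $\varphi'(h_1)\varphi'(h_2)$ changes when $h_1$ and $h_2$ are exchanged, and $Q'$ is abelian. So $\Phi$ is a homomorphism. It is surjective, and its kernel $\tilde N$ contains $N\times N$.

Let $T=\Phi^{-1}(\tilde Q\times1)$. As $(\varphi,\varphi')$ is surjective, for each $h_1\in G$ there is $h_2\in G$ with $(h_1,h_2)\in T$. Moreover $T$ contains $\tau$ and the nontrivial group $N\times1$. By Lemma~\ref{lem:irr}, applied to the two halves, $T$ is irreducible. Hence so is $\tilde G$.

(a) Let $u\in\cO$ and $u'\in\cO'$. Since $\varphi$ is injective on $C_G(u)$ and trivial on $C_G(u')$, we have
\[C_{\tilde G}((u,u))=\{(h,h):h\in C_G(u)\}\times\langle\tau\rangle,\qquad C_{\tilde G}((u,u'))=1\times C_G(u').\]
These groups are mapped isomorphically onto $\tilde Q\times1$ and $1\times Q'$. By \eqref{eq:size} their indices in $\tilde G$ are $|\cO|^2$ and $2|\cO||\cO'|$. This proves (i) and (ii).

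For (iii), let $(u_1,u_2)$ lie in neither $\cO\times\cO$ nor $\cO*\cO'$. If some $u_i$ is outside $\cO\cup\cO'$, then a nontrivial element of $N\times N$ fixes $(u_1,u_2)$. Otherwise $u_1,u_2\in\cO'$. Choose $1\ne c\in Q'$ and $h_i\in C_G(u_i)$ with $\varphi'(h_1)=c$ and $\varphi'(h_2)=c^{-1}$. Then $(h_1,h_2)$ is a nontrivial element of $\tilde N$ fixing $(u_1,u_2)$.

(b) This follows from (a) by symmetry.

(c) By the proof of (a), $T$ has order $|\tilde G|/|Q'|=|\cO*\cO'|$ and meets $C_{\tilde G}((u,u'))$ trivially. So $\cO*\cO'$ is a regular orbit of $T$. Regard $Q$ as a subgroup of $\tilde Q$ and put $T_1=\Phi^{-1}(Q\times1)$, which has index $2$ in $T$. Since $Q\ne1$, condition (ii) for $\tilde G$ shows that $\Reg(T_1)$ does not meet $\cO\times\cO$. Since $T_1\ge\tilde N$, condition (iii) now gives $\Reg(T_1)\subseteq\cO*\cO'$. Hence $\Reg(T)=\Reg(T_1)=\cO*\cO'$.
\end{proof}

\begin{corollary}\label{cor:couple}
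Let $k\ge1$ and $0\le z<2^{k-1}$. Then $(\cB_{k,z},\cB_{k,z+1})$ has a coupling of some type $(Q,Q')$ with $|Q|\,|Q'|=2^{n+k}$.
\end{corollary}

\begin{proof}
For $k=1$ take $G=A\wr\langle\tau\rangle$, which is irreducible by Lemma~\ref{lem:irr}, with the homomorphism $(a,b)\tau^\varepsilon\mapsto(\tau^\varepsilon,ab)$ onto $\langle\tau\rangle\times A$. The stabilisers of the vectors $(1,1)$ and $(0,1)$ are $\langle\tau\rangle$ and $A\times1$. The kernel is $\{(a,a^{-1}):a\in A\}\ne1$, and the only vector outside $\cB_{1,0}\cup\cB_{1,1}$ is $0$. So this is a coupling. The induction step is Lemma~\ref{lem:couple}(a),(b) together with \eqref{eq:B}.
\end{proof}

\subsection{Existence}

\begin{lemma}\label{lem:square}
If $\cO$ is good, then so is $\cO\times\cO$.
\end{lemma}

\begin{proof}
Let $T$ and $T_1$ be as in the definition, let $f\colon T\to\F_2$ be the homomorphism with kernel $T_1$, and put
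\[\tilde T=\{(t_1,t_2)\tau^\varepsilon\in T\wr\langle\tau\rangle:f(t_1)+f(t_2)=\varepsilon\}.\]
This group has order $|T|^2=|\cO\times\cO|$. For $u\in\cO$ the stabiliser of $(u,u)$ in $T\wr\langle\tau\rangle$ is $\langle\tau\rangle$, and $\tau\notin\tilde T$. So $\cO\times\cO$ is a regular orbit of $\tilde T$. The elements with $\varepsilon=0$ form a subgroup $\tilde T_1$ of index $2$, and
\[\cO\times\cO\subseteq\Reg(\tilde T)\subseteq\Reg(\tilde T_1)\subseteq\Reg(T_1\times T_1)=\cO\times\cO.\]
Finally, $\tilde T_1$ contains $T_1\times1$ and all $(t,t)$ with $t\in T$. We have $T_1\ne1$, because $\Reg(T_1)=\cO$ is not the whole space. Thus $\tilde T$ is irreducible by Lemma~\ref{lem:irr}.
\end{proof}

\begin{proposition}\label{prop:balanced}
Let $k\ge0$ and $0\le z<2^{k-1}$. Then $\cB_{k,z}$ is good. In particular it is the unique regular orbit of an irreducible subgroup of $P(n,k)$.
\end{proposition}

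\begin{proof}
For $k=0$ we have $\cB_{0,0}=\K\setminus\{0\}$. Take $T=A$ and $T_1=\langle\zeta^2\rangle$, which is nontrivial as $n\ge2$. Let $k\ge1$. If $z$ is even, the assertion follows by induction from \eqref{eq:B} and Lemma~\ref{lem:square}. If $z=2y+1$, then $k\ge2$ and $y<2^{k-2}$. In this case Corollary~\ref{cor:couple} provides a coupling of $(\cB_{k-1,y},\cB_{k-1,y+1})$, and we apply Lemma~\ref{lem:couple}(c) and \eqref{eq:B}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
Write $u\preceq w$ if $u$ is obtained from $w$ by replacing some coordinates, possibly none, by $0$. This relation is preserved by $P_m$, also when $q=3$.

We begin with (b). Let $v\in\cR$, $Z=Z(v)$ and $z=|Z|$; every vector in $\cR$ has exactly $z$ zeros. Choose a vector $w$ without zeros such that $v\preceq w$. For $S\subseteq Z$ let $w_S$ be the vector with $w_S\preceq w$ and $Z(w_S)=S$, and put
\[c_S=|\{u\in\cR:u\preceq w_S\}|=|\{u\in\cR:u\preceq w,\ S\subseteq Z(u)\}|.\]
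Then $c_Z=1$. If $S\ne Z$, then $w_S$ has fewer than $z$ zeros, so $w_S\notin\cR$ and $C_G(w_S)$ is a nontrivial $2$-group. This group acts semiregularly on the set counted by $c_S$, so $c_S$ is even. By inclusion and exclusion, for each $S\subseteq Z$ the number of $u\in\cR$ with $u\preceq w$ and $Z(u)\cap Z=S$ is
\[\sum_{S\subseteq S'\subseteq Z}(-1)^{|S'\setminus S|}c_{S'}.\]
This number is odd, and hence positive. Taking $S=\emptyset$ we find two disjoint sets of $z$ coordinates, so $z\le d/2$. Letting $S$ vary, we see that at least $2^z$ zero sets occur in $\cR$. If $\cR$ is an orbit of $P_m$, then it contains all $2^{n(d-z)}$ vectors with any one of these zero sets, and so
\[|G|=|\cR|\ge2^{z+n(d-z)}\ge2^{(n+1)d/2}.\]
The dihedral group $D=\langle\diag(\zeta,\zeta^{-1}),\tau\rangle\le P(n,1)$ of order $2^{n+1}$ is regular on $\cB_{1,1}$, and each other vector of $\K^2$ is fixed by one of its reflections (compare \cite[Section~8]{KR2}). So $D^{d/2}\le P(n,k)$ has the unique regular orbit $\cB_{k,d/2}$ and attains both bounds.

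For (a), in view of (b) and Proposition~\ref{prop:balanced}, it remains to show that if $k\ge2$ and $\cB=\cB_{k,d/2}$ is the unique regular orbit of $T\le P_m$, then $T$ is reducible. The argument is similar to one for groups whose Cayley graph is a cube \cite{HS}. The orbit $\cB$ consists of the vectors with exactly one zero in each pair of coordinates $\{\beta,\beta+d/2\}$. Join distinct $u,u'\in\cB$ by an edge if $u,u'\preceq w$ for some vector $w$ with $d/2-1$ zeros. The resulting graph is a Cartesian product of $d/2$ complete bipartite graphs, and is therefore connected.

For such an edge, $u$ and $u'$ are the only members of $\cB$ below $w$. As $C_T(w)\ne1$ acts semiregularly on $\{u,u'\}$, some $t\in C_T(w)$ maps $u$ to $u'$. Since $|Z(w)|=d/2-1$ is odd, $t$ cannot exchange the halves of $\Omega_k$. Thus the subgroup of $T$ preserving both halves is transitive on $\cB$. As $|T|=|\cB|$, this subgroup is $T$ itself, and $T$ is reducible. \qed

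\section{The possible orders: proofs of Theorems~\ref{thmC} and~\ref{thmD}}\label{sec:CD}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\cR=\Reg(G)$, so that $|\cR|=r|G|$. Let $E$ be an algebraically closed field of characteristic $p$, and let $\widehat V=\Hom(V,E^\times)$ be the character group of the additive group $V$. As $p\nmid|V|$, coprime action gives
\[|C_{\widehat V}(S)|=|V:[V,S]|=|C_V(S)|\qquad\text{for all }S\le G.\]
By M\"obius inversion over the subgroup lattice of $G$, exactly $|\cR|$ characters $\chi\in\widehat V$ satisfy $C_G(\chi)=1$.

In the group algebra $E[V]$, with basis $([v])_{v\in V}$, consider $f=\sum_{v\in\cR}[v]$. For $\chi\in\widehat V$, the group $C_G(\chi)$ acts semiregularly on $\cR$, and $\chi$ is constant on each of its orbits. If $C_G(\chi)\ne1$, these orbits have length divisible by $p$, and so $\chi(f)=\sum_{v\in\cR}\chi(v)=0$. The characters identify $E[V]$ with a direct product of $|V|$ copies of $E$. Hence
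\[\dim_E fE[V]=|\{\chi\in\widehat V:\chi(f)\ne0\}|\le|\cR|.\]

We conclude as in \cite[Theorem~B]{GGI}. The ideal $fE[V]$ has a basis consisting of translates $f[v]$, each with a support of size $|\cR|$. Since $\cR\ne\emptyset$, every element of $V$ lies in the support of some translate of $f$, and hence in the support of some member of this basis. Therefore $|V|\le|\cR|\cdot\dim_EfE[V]\le|\cR|^2$. Equality is impossible, because $p$ divides $|\cR|$ but not $|V|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
(a) Put $e_z=\log_2|\cB_{k,z}|$. Then $e_0=nd$ and $e_{d/2}=(n+1)d/2$. For $z<d/2$ take a coupling as in Corollary~\ref{cor:couple}. By \eqref{eq:size} and $|Q|\ge2$,
\[e_z-e_{z+1}=\log_2|Q'|-\log_2|Q|\le n+k-2.\]
Let $z$ be the largest integer with $0\le z<d/2$ and $e_z\ge e$. Then $e_{z+1}\le e$, so $e\le e_z\le e+n+k-2$. Proposition~\ref{prop:balanced} supplies the required group, of order $2^{e_z}$.

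(b) The upper bound is (a) with $e=(n+1)d/2$. The lower bound follows from Theorem~\ref{thmC}, since $|V_m|^{1/2}=(2^n+1)^{d/2}>2^{nd/2}$.
\end{proof}

For $k=1$, Theorem~\ref{thmC} shows that a subgroup of $P_m$ with exactly one regular orbit has order at least $2^{n+1}$. The dihedral group $D$ above has this order, so at this level the bound is exact.

\section{Open problems}\label{sec:open}

\begin{question}
Does every subgroup of $P_m$ with exactly one regular orbit have order at least $2^{(n+1)d/2}$? We have proved this for $k=1$, and for $k\ge1$ when the regular orbit is an orbit of $P_m$. A positive answer would determine $y_m$ up to the additive term $n+k-2$.
\end{question}

\begin{question}
Which powers of $2$ are orders of irreducible subgroups of $P_m$ with exactly one regular orbit? Theorem~\ref{thmD}(a) bounds the gaps between $2^{(n+1)d/2}$ and $2^{nd}$. Are there long gaps just below $2^{x_m}$?
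\end{question}

\begin{question}
Which orbits of $P_m$ are the unique regular orbit of an irreducible subgroup? Theorems~\ref{thmA} and~\ref{thmB} decide this for the largest orbits and, if $k\ge2$, for the balanced ones.
\end{question}

\begin{thebibliography}{9}

\bibitem{DS} D.~L. Donoho and P.~B. Stark, \emph{Uncertainty principles and signal recovery}, SIAM J. Appl. Math. \textbf{49} (1989), 906--931.

\bibitem{FP} P.~Frankl and J.~Pach, \emph{On the number of sets in a null $t$-design}, European J. Combin. \textbf{4} (1983), 21--23.

\bibitem{GGI} D.~Goldstein, R.~M. Guralnick and I.~M. Isaacs, \emph{Inequalities for finite group permutation modules}, Trans. Amer. Math. Soc. \textbf{357} (2005); arXiv:math/0310169.

\bibitem{HS} C.~Hagemeyer and R.~Scott, \emph{On groups with Cayley graph isomorphic to a cube}, Comm. Algebra \textbf{42} (2014).

\bibitem{KR1} T.~M. Keller and J.~M. Riedl, \emph{Linear group actions with exactly one regular orbit}, preprint, 2026, arXiv:2610.25737.

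\bibitem{KR2} T.~M. Keller and J.~M. Riedl, \emph{Linear $2$-group actions with exactly one regular orbit}, preprint, 2026, arXiv:2610.27536.

\end{thebibliography}

\end{document}
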